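\documentclass[11pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Mob}{\textnormal{M\"ob}_+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\tv}{\mathbf t}

\begin{document}
\title{On small Willmore bubbles of arbitrary topological type\\ sliding on a domain's boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study surfaces of small area that meet the boundary $S$ of a smooth bounded domain in $\R^3$ at a right angle. In every such domain, for every orientable topological type other than the disc and for every sufficiently small area, we prove that the Willmore energy has a smooth embedded minimizer. We also give an energy threshold below which the area-preserving Willmore flow of such surfaces exists for all times and subconverges. The flow converges if $S$ is analytic. For annuli we determine the limiting shape and position of the minimizers, which depend on both principal curvatures of $S$, and derive the law by which small half-tori slide along $S$.
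\end{abstract}
\textbf{MSC2020 Subject Classification}: Primary: 53E40, 49Q10, Secondary: 35G31, 53C42

\section{Introduction}
Let $\Sigma$ be a compact, connected, orientable surface of genus $g\geq0$ with $b\geq1$ boundary components. An immersion $\phi:\Sigma\to\R^3$ with mean curvature $H$ has area $A(\phi)$ and \emph{Willmore energy}
$$\W(\phi):=\frac14\int_\Sigma H^2d\mu .$$
Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary $S$ and interior unit normal $N^S$. Writing $\eta$ for the interior unit conormal of $\phi$, we put
\begin{align*}
\M(S)&:=\{\phi\in C^\infty(\Sigma,\R^3)\text{ immersed}\ |\ \phi(\partial\Sigma)\subset S,\ \partial_\eta\phi=N^S\circ\phi\},\\
\M_\lambda(S)&:=\{\phi\in\M(S)\ |\ A(\phi)=2\pi\lambda^2\}.
\end{align*}
We are interested in the minimizers of $\W$ in $\M_\lambda(S)$ and in the corresponding gradient flow
\begin{equation}\label{flow}
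\left\{\begin{aligned}
&\langle\partial_t\phi,\nu\rangle=-W(\phi)+\alpha(t)H,\\
&\partial_\eta H+h^S(\nu,\nu)H=0\quad\text{on }\partial\Sigma,\\
&\phi(t)\in\M_\lambda(S).
\end{aligned}\right.
\end{equation}
Here $\nu$ is a unit normal, $W$ is the Willmore operator, $\alpha$ is a Lagrange multiplier, and $h^S$ is the second fundamental form of $S$, with trace $H^S$. Stationary solutions of (\ref{flow}) are called \emph{critical points}. An initial value $\phi_0\in\M_\lambda(S)$ is \emph{admissible} if it satisfies the second line of (\ref{flow}).

So far the theory has been concerned mainly with the disc. Alessandroni and Kuwert \cite{AK} constructed critical points close to small half-spheres. Metsch \cite{Me} proved that the flow exists for all times if it starts close to a small half-sphere, and that the barycenter then moves with approximate velocity $\frac3{2\lambda}\nabla H^S$. Gao, Wang and Zhu \cite{GWZ} recently obtained weak minimizing discs of small area. They also found minimizers among annuli with short boundary, under an additional Steklov eigenvalue constraint that keeps the annulus from degenerating into discs. The stability of local minimizers under the unconstrained free boundary flow is studied by Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite{DRSS}.

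The present article treats all the remaining types, with no additional constraint and no assumption on the geometry of $\Omega$. \emph{From now on $\Sigma$ is not a disc.} Let $P:=\R^2\times\{0\}$ be the boundary of the upper half-space and put
$$\beta:=\inf\{\W(f)\ |\ f\in\M(P)\}.$$
We show in Section \ref{sec:half} that $\pi^2\leq\beta<4\pi$ and that $\beta$ is attained. Let $\Z$ be the set of minimizers of area $2\pi$. For $f\in\Z$ and a symmetric bilinear form $B$ on $\R^2$ put
\begin{equation}\label{Gformula}
G(f,B)=\int_{\partial\Sigma}\Big(\frac{\kappa_1^2-\kappa_2^2}8B(f,f)-\frac{\kappa_1+\kappa_2}2B(f,\nu)\Big)ds,
\end{equation}
where $\kappa_1$ and $\kappa_2$ are the principal curvatures of $f$ along and across $\partial\Sigma$. Identifying $T_pS$ with $\R^2$ by any orthonormal frame, we define
$$\Gamma:=\sup\{G(f,h^S_p)\ |\ f\in\Z,\ p\in S\}.$$

\begin{theorem}[Long-time existence and convergence]\label{theorem1}\ \\
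We have $\Gamma>\pi\max_SH^S$. For every $K\in(\pi\max_SH^S,\Gamma)$ there exist $\lambda_0,C>0$ with the following property. If $\lambda\leq\lambda_0$, there are admissible $\phi_0\in\M_\lambda(S)$ with
$$\W(\phi_0)<\beta-K\lambda,$$
and for each of them:
\begin{enumerate}
\item The flow (\ref{flow}) exists for all $t\geq0$. Every $\phi(t)$ is an embedding that maps the interior of $\Sigma$ into $\Omega$, and its second fundamental form satisfies $|h|\leq C(\lambda^{-1}+t^{-1/4})$.
\item Every sequence $t_n\to\infty$ has a subsequence along which $\phi(t_n)$ converges in $C^4$, after reparameterization, to a smooth critical point.
\item If $S$ is real analytic, then $\phi(t)$ converges in this sense as $t\to\infty$.
\end{enumerate}
\end{theorem}

The difficulty that is absent for the disc is that $\Z$ is not compact modulo translations. An inversion centered near the boundary curve turns any minimizer into a half-sphere that carries all of its topology in a tiny region, and it does so at no cost in energy. Only the curvature of $S$ can prevent this degeneration. We show that a degenerating sequence at $p\in S$ has energy at least $\beta-\pi H^S(p)\lambda-o(\lambda)$. On the other hand, the average of $G(f,h_p^S)$ over all rotations of $f$ is $\frac12H^S(p)L(f)$, where $L$ is the boundary length. The key fact is Lemma \ref{strict}: every minimizer has a M\"obius image with $L^2>2\pi A$, so that its boundary is longer than that of the half-sphere of equal area. Curvature therefore cannot concentrate below the stated threshold, and a blow-up argument gives long-time existence. In general the constant $\pi\max_SH^S$ cannot be lowered, see Subsection \ref{sec:sharp}.

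Applying the flow to a minimizing sequence, we solve the variational problem.

\begin{theorem}[Minimizers of every topological type]\label{theorem2}\ \\
There exists $\lambda_0=\lambda_0(\Sigma,\Omega)>0$ such that for $\lambda\leq\lambda_0$ the infimum of $\W$ on $\M_\lambda(S)$ is attained. Every minimizer is a smooth embedding that maps the interior of $\Sigma$ into $\Omega$, and
$$\min_{\M_\lambda(S)}\W=\beta-\Gamma\lambda+o(\lambda)\qquad\text{as }\lambda\to0 .$$
Every sequence of minimizers with $\lambda\to0$ has a subsequence that concentrates at a point $p\in S$ and converges, after rescaling, to some $f\in\Z$ with $G(f,h^S_p)=\Gamma$.
\end{theorem}

This is a free boundary counterpart of the theorem of Simon \cite{Si} and Bauer and Kuwert \cite{BK} on closed surfaces of prescribed genus. The idea of excluding M\"obius degeneration by comparing the next term of the energy with that of a round sphere is due to Ikoma, Malchiodi and Mondino \cite{IMM}. They use it for small tori in Riemannian manifolds, under curvature assumptions and within a Lyapunov--Schmidt reduction. Such a reduction is not available here, as in general the elements of $\Z$ are neither explicit nor known to be nondegenerate. We rely instead on reflection, as used by Kuwert and Lamm \cite{KLa} and in \cite{GWZ}, on the compactness theorem of Kuwert and Sch\"atzle \cite{KS2}, and on the theorem of Marques and Neves \cite{MN}.

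For the annulus everything can be computed. Consider a torus of revolution whose radii have ratio $\sqrt2$. We call a half of it a \emph{ring} if the cut is perpendicular to the axis, and an \emph{arch} if the cut contains the axis. A small embedded annulus is \emph{nested} if one of its boundary curves encloses the other. As in \cite{Me}, the barycenter $C[\phi]\in S$ is the point of $S$ nearest to the center of mass of $\phi$.

\begin{theorem}[Shape and motion of annuli]\label{theorem3}\ \\
Let $\Sigma$ be the annulus, let $k_1\geq k_2$ be the principal curvatures of $S$ and put $c_0:=(\pi/\sqrt2)^{1/2}$.
\begin{enumerate}
\item We have $\beta=\pi^2$ and
$$\Gamma=c_0\max_S\,\max\big\{2\sqrt2\,(k_1+k_2),\ 3k_1+k_2\big\}.$$
The limit $f$ in Theorem \ref{theorem2} is either a ring, which realizes the first value, or an arch spanning the principal direction of $k_1$, which realizes the second.
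\item Let $p_0\in S$ with $H^S(p_0)>0$, let $K>\pi$ and $\lambda_k\to0$. Let $\phi_k\in\M_{\lambda_k}(S)$ be admissible and nested, with $C[\phi_k]\to p_0$ and $\W(\phi_k)\leq\pi^2-K\lambda_kH^S(p_0)$. Then for large $k$ the flows $\phi_k(t)$ exist for all times. The curves $\tau\mapsto C[\phi_k(\lambda_k\tau)]$ converge locally uniformly on $[0,\infty)$ to the solution of
\begin{equation}\label{ode}
\frac{d\xi}{d\tau}=\frac{4\sqrt[4]2}{\sqrt\pi}\,\nabla H^S(\xi),\qquad\xi(0)=p_0 .
\end{equation}
\end{enumerate}
\end{theorem}

Initial values as in part 2 exist whenever $K<2\sqrt2c_0\approx4.22$. By part 1, the minimizing annuli are asymptotically rings in a ball and arches in a thin solid torus. The constant in (\ref{ode}) is about $2.68$, so rings slide faster than half-spheres of the same area.

We do not claim that $\lambda_0$ is independent of $\Sigma$, and we obtain a law of motion only for nested annuli.

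\section{Preliminaries}
\subsection{Terminology}
We denote the second fundamental form by $h$ and its traceless part by $h^0$. Our conventions are $\Delta\phi=H\nu$ and $W=\frac12(\Delta H+|h^0|^2H)$. The form $h^S$ is taken with respect to $N^S$, so that $H^S=2$ for the unit ball. As $\Omega$ is bounded, $\max_SH^S>0$. The symbol $\|\cdot\|$ is the norm of $L^2(d\mu)$, and $\gamma\in(0,1)$ is fixed. Constants may depend on $\Sigma$, on $\Omega$ and on the parameters $K$ and $\epsilon$ when these are present.

Let $\tv$ be the unit tangent of the boundary curve. For $\phi\in\M(S)$ the geodesic curvature of this curve is $h^S(\tv,\tv)$, and the Gauss--Bonnet theorem gives
\begin{equation}\label{GB}
\W(\phi)=E(\phi)+2\pi\chi(\Sigma)-\int_{\partial\Sigma}h^S(\tv,\tv)\,ds,\qquad E(\phi):=\frac12\int_\Sigma|h^0|^2d\mu .
\end{equation}
Let $\Mob$ be the group of M\"obius transformations that preserve the upper half-space. Since $|h^0|^2d\mu$ is conformally invariant, (\ref{GB}) shows that $\W(N\circ f)=\W(f)$ whenever $f\in\M(P)$ and the pole of $N\in\Mob$ is not on $f(\Sigma)$.

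\paragraph{Doubles}\ \\
Let $\sigma$ be the reflection in $P$. Near a boundary point, $f\in\M(P)$ is a graph over a vertical half-plane with vanishing normal derivative. Hence $f$ and $\sigma\circ f$ together form a $C^2$ immersion $\hat f$ of a closed surface $\hat\Sigma$ of genus $2g+b-1\geq1$, and $\W(\hat f)=2\W(f)$.

\paragraph{Strong convergence}\ \\
We say that $f_k\to f$ \emph{strongly} if, after reparameterization, $f_k\to f$ in $W^{2,2}$ and the induced metrics are uniformly equivalent to a fixed one. A \emph{curvature integral} is a functional $\int\mathcal P(f,\nu,h)\,d\mu$, where $\mathcal P$ is a polynomial of degree at most two in $h$ whose coefficients are smooth in $(f,\nu)$. Curvature integrals are continuous under strong convergence.

\paragraph{Results on surfaces without boundary}\ \\
We use the following theorems on surfaces in $\R^3$.
\begin{enumerate}[(R1)]
\item A closed surface with $\W<8\pi$ is embedded \cite{LY}. This also holds for $W^{2,2}$ conformal immersions \cite{KLi}. The area of a closed surface inside a ball of radius $r$ is at most $C\W r^2$ \cite{Si}.
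\item A closed orientable surface of positive genus has $\W\geq2\pi^2$. For smooth surfaces equality holds only for stereographic images of the Clifford torus, up to M\"obius transformations \cite{MN}.
\item Let $F$ be a closed orientable surface of genus $n\geq1$ with $\W(F)\leq8\pi-\delta$. Then its conformal class lies in a compact subset of moduli space that depends only on $n$ and $\delta$. Moreover, after a M\"obius transformation the induced metric is $e^{2u}g_0$, where $g_0$ has constant curvature and unit area and $|u|\leq C(n,\delta)$ \cite{KS2}, see also \cite{KLi}.
\item A $W^{2,2}$ conformal immersion whose conformal factor is bounded above and below, and which is critical for $\W$ under smooth variations, is smooth \cite{Ri1,Ri2}.
\item There exists $\epsilon_0>0$ such that a connected, properly immersed surface with $W=0$ and $\int|h|^2d\mu\leq2\epsilon_0$ is a plane \cite{KS1}.
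\end{enumerate}
In \cite{KS2}, statement (R3) also requires $\W(F)\leq4\pi+\sum_i(\beta_{n_i}-4\pi)-\delta$ for all partitions $n=\sum_in_i$ with $1\leq n_i<n$, where $\beta_{n_i}$ is the infimum of $\W$ in genus $n_i$. This is automatic by (R2), because $4\pi^2-4\pi>8\pi$. By approximation (R3) holds for $C^2$ immersions.

By (R1), every $f\in\M(P)$ with $\W(f)<4\pi$ is an embedding. Its interior lies in the open upper half-space, since an interior point on $P$ would be a double point of $\hat f$.

\subsection{Flattening the boundary}\label{sec:flat}
Let $\phi\in\M_\lambda(S)$ with $\W(\phi)\leq4\pi$ and $\lambda$ small. The divergence theorem, applied to a compactly supported extension of $N^S$, gives $L(\phi)\leq C\int(1+|H|)d\mu\leq C\lambda$. The inequality $\diam\phi(\Sigma)\leq C(\int|H|d\mu+L(\phi))$ for connected surfaces \cite{Mi} and Equation (\ref{GB}) now yield
\begin{equation}\label{apriori}
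\diam\phi(\Sigma)\leq C\lambda\qquad\text{and}\qquad\int_\Sigma|h|^2d\mu\leq C .
\end{equation}
In particular $C[\phi]$ is well defined.

Given $p\in S$ and an orthonormal frame of $T_pS$, choose euclidean coordinates $x=(x',x_3)$ with origin $p$ and $e_3=N^S(p)$. Let $x'\mapsto\Phi(x',0)$ be the graph parameterization of $S$, and put
$$\Phi(x):=\Phi(x',0)+x_3N^S(\Phi(x',0)),\qquad\Phi^\lambda(x):=\lambda^{-1}\Phi(\lambda x).$$
On bounded sets $\Phi^\lambda$ depends smoothly on $p$, on the frame and on $\lambda$, up to $\lambda=0$. We have
$$\Phi^\lambda(x)=x+\lambda X_{h^S_p}(x)+O(\lambda^2),\qquad X_B(x):=\big(-x_3Bx',\ \tfrac12B(x',x')\big).$$
Taking $p=C[\phi]$ we may write $\phi=\Phi(\lambda f)$, and we call $f$ the \emph{flattened surface}. Along $P$ the map $\Phi$ sends $e_3$ to $N^S$, so $f\in\M(P)$. By (\ref{apriori}) we have $|f|+\int|h_f|^2d\mu_f\leq C$.

For any $f\in\M(P)$ we define
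\begin{equation}\label{Gdef}
G(f,B):=-\frac d{ds}\Big|_{s=0}\W(f+sX_B\circ f).
\end{equation}
This is a curvature integral that is linear in $B$ and satisfies $G(cf,B)=cG(f,B)$ for $c>0$. Lemma \ref{Gprops} shows that it agrees with (\ref{Gformula}) on $\Z$. If $\Psi$ is an ambient diffeomorphism, then $\W(\Psi\circ f)$ is a curvature integral of $f$ whose coefficients are smooth functions of $\nu$, $D\Psi$ and $D^2\Psi$. Taylor's theorem therefore gives
\begin{equation}\label{expansion}
\W(\Phi^\lambda\circ f)=\W(f)-\lambda G(f,h^S_p)+O(\lambda^2),\qquad A(\Phi^\lambda\circ f)=A(f)+O(\lambda),
\end{equation}
uniformly as long as $|f|$, $A(f)$ and $\int|h_f|^2d\mu_f$ are bounded. For the same reason (\ref{expansion}) may be differentiated, with the same error bounds, with respect to $p$ and the frame, and along one-parameter subgroups of $\Mob$ acting on $f$.

\subsection{The area-preserving Willmore flow}\label{sec:flow}
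For a variation with velocity $Y$ and $\psi:=\langle Y,\nu\rangle$, the first variation formula \cite{AK} reads
\begin{equation}\label{firstvar}
\delta\W=\int_\Sigma W\psi\,d\mu+\frac12\int_{\partial\Sigma}\Big(\psi\,\partial_\eta H-H\,\partial_\eta\psi-\frac12H^2\langle Y,\partial_\eta\phi\rangle\Big)ds .
\end{equation}
Variations inside $\M(S)$ satisfy $\langle Y,\partial_\eta\phi\rangle=0$ and $\partial_\eta\psi+h^S(\nu,\nu)\psi=0$ on $\partial\Sigma$. Let $V:=-W+\alpha H$ be the normal velocity of (\ref{flow}), with $\alpha$ determined by $\int VHd\mu=0$. Then every variation of $\phi(t)$ inside $\M(S)$ satisfies the first of the identities
\begin{equation}\label{test}
\int_\Sigma V\langle Y,\nu\rangle\,d\mu=-\delta\W-\alpha\,\delta A,\qquad\frac d{dt}\W(\phi(t))=-\|V\|^2 .
\end{equation}

\paragraph{Short-time existence}\ \\
Choose $f_0\in\M(P)$ that has a smooth double and is $C^2$-close to the flattened initial surface. The nearby elements of $\M(P)$ are, up to reparameterization, the graphs
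\begin{equation}\label{graph}
f_0+u\,\nu_{f_0}\qquad\text{with }\partial_\eta u=0\text{ on }\partial\Sigma .
\end{equation}
In terms of $u$, problem (\ref{flow}) is quasilinear with principal part $\partial_t+\frac12\Delta^2$ and boundary operators $\partial_\eta$, $\partial_\eta\Delta$. These satisfy the complementing condition. After an integration by parts $\alpha$ contains only three derivatives of $u$, so it is of lower order. As in \cite{Me}, Schauder theory \cite{EZ} and the contraction principle give a unique short-time solution for every $C^{4,\gamma}$ initial value that satisfies both boundary conditions. The solution is continuous in $C^4$ and smooth for $t>0$. It can be continued as long as the surfaces are locally graphs of uniform size with bounded $C^{4,\gamma}$ norm.

\paragraph{Balance laws}\ \\
The \emph{normalized flow} is $s\mapsto\lambda^{-1}\phi(\lambda^4s)$. It has area $2\pi$ and support $\lambda^{-1}S$. Let $V$ and $\alpha$ refer to this flow, assume $\W\leq4\pi$, and let $f$ be the flattened surface at $p=C[\phi]$. We move $f$ by a generator $Y$ of $\Mob$, which leaves $\W(f)$ unchanged. Then (\ref{expansion}) and (\ref{test}) give
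\begin{equation}\label{shape}
\lambda\,\delta_YG(f,h^S_p)-\alpha\,\delta_YA(f)=O\big(\|V\|+\lambda^2+\lambda|\alpha|\big).
\end{equation}
For $Y(x)=x$ we have $\delta_YG=G$ and $\delta_YA=2A$, and hence
\begin{equation}\label{alpha}
|\alpha|\leq C(\|V\|+\lambda).
\end{equation}
Next we keep $f$ fixed and move $p$ with velocity $\lambda e$, where $e\in T_pS$ is a unit vector and the frame is parallel. The normalized surface then moves with velocity $e+O(\lambda)$. By (\ref{expansion}) we have $\delta\W=-\lambda^2G(f,\nabla_eh^S)+O(\lambda^3)$ and $\delta A=O(\lambda^2)$. Together with (\ref{test}) and (\ref{alpha}) this shows
\begin{equation}\label{force}
\int_\Sigma V\langle e,\nu\rangle\,d\mu=\lambda^2G(f,\nabla_eh^S)+O\big(\lambda\|V\|+\lambda^3\big).
\end{equation}

\section{The problem in a half-space}\label{sec:half}
By (R2) we have $\beta\geq\pi^2$. In Appendix \ref{app:comp} we construct a comparison surface which shows that
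\begin{equation}\label{below}
\beta<4\pi .
\end{equation}

\begin{theorem}[Compactness modulo $\Mob$]\label{compact}\ \\
Let $f_k\in\M(P)$ and $\W(f_k)\to\beta$. Along a subsequence there exist $M_k\in\Mob$ and a minimizer $f\in\M(P)$ such that the doubles of $M_k\circ f_k$ converge strongly to $\hat f$, in parameterizations that are equivariant for one fixed involution $\iota$ of $\hat\Sigma$. The double of every minimizer is a smooth embedded Willmore surface.
\end{theorem}
\begin{proof}
By (\ref{below}) we may apply (R3) to $\hat f_k$. After M\"obius transformations $M_k$ and reparameterizations we obtain bounded maps $F_k$ with induced metrics $e^{2u_k}g_k$, where $|u_k|\leq C$ and $g_k\to g_\infty$ smoothly. Since $\Delta_{g_k}F_k=e^{2u_k}H_k\nu_k$, the $F_k$ are bounded in $W^{2,2}\cap W^{1,\infty}$. A subsequence converges weakly in $W^{2,2}$ and uniformly to a conformal immersion $F$, and $u_k\to u$ almost everywhere. By lower semicontinuity $\W(F)\leq2\beta<8\pi$, so $F$ is injective.

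The reflection symmetry of $\hat f_k$ gives an isometric involution $\iota_k$ of $g_k$. Along a subsequence $\iota_k\to\iota$ smoothly. Let $\theta_k(w)$ be the $g_k$-midpoint of $w$ and $\iota_k\iota(w)$. Then $\theta_k\to\operatorname{id}$ smoothly and $\theta_k\iota=\iota_k\theta_k$, so we may assume $\iota_k=\iota$. We identify $\Sigma$ with the corresponding half of $\hat\Sigma$.

We have $F_k\circ\iota=\sigma_k\circ F_k$, where $\sigma_k$ is the reflection in the sphere or plane $M_k(P\cup\{\infty\})$. These spheres contain the curves $F_k(\partial\Sigma)$, which do not shrink to a point. Hence they subconverge to a sphere or a plane. This limit is not contained in $F(\hat\Sigma)$, which is embedded and has positive genus. We may therefore compose with a convergent sequence of M\"obius transformations, with poles away from $F(\hat\Sigma)$, to achieve $M_k\in\Mob$. Now $F_k$ and $F$ are \emph{equivariant}, that is $F\circ\iota=\sigma\circ F$.

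Every smooth equivariant immersion has energy at least $2\beta$. Indeed, if its energy is less than $8\pi$, then it is embedded, and its restriction to $\Sigma$ or the mirror image of that restriction belongs to $\M(P)$. The same bound holds for an equivariant $F'\in W^{2,2}\cap W^{1,\infty}$ whose metric is bounded below. To see this, mollify $F'$ at scale $r$ and symmetrize. Because $DF'\in W^{1,2}$, Poincar\'e's inequality shows that the mean oscillation of $DF'$ on discs of radius $Cr$ tends to zero uniformly. At every point the differential of the approximation is thus uniformly close to a value of $DF'$. Hence the approximations are immersions and converge strongly.

It follows that $\W(F)=2\beta$ and that $F$ is critical under equivariant variations. The first variation is linear and invariant under $Y\mapsto\sigma\circ Y\circ\iota$, so it vanishes for all smooth $Y$. By (R4) the map $F$ is smooth, and $f:=F|_\Sigma$ is a minimizer in $\M(P)$. The same argument applies to the double of any minimizer.

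Finally, $e^{-u_k}\Delta_{g_k}F_k\rightharpoonup e^{-u}\Delta_{g_\infty}F$ in $L^2$, and the norms converge because the energies do. So $\Delta_{g_k}F_k\to\Delta_{g_\infty}F$ in $L^2$, and $F_k\to F$ in $W^{2,2}$.
\end{proof}

\begin{lemma}[Properties of $G$]\label{Gprops}\ \\
The functional (\ref{Gdef}) is invariant under horizontal translations, and for $f\in\M(P)$
\begin{equation}\label{Gest}
\Big|G(f,B)-\int_{\partial\Sigma}B(\tv,\tv)\,ds\Big|\leq C|B|\int_\Sigma|h^0|\,\big(1+|f^3||h|\big)\,d\mu .
\end{equation}
If $f$ is a minimizer, then $G(f,I)=L(f)$ and (\ref{Gformula}) holds.
\end{lemma}
\begin{proof}
For $a\in P$ the field $X_B(\cdot+a)-X_B$ is a Killing field. This gives the invariance.

Apply (\ref{GB}) to $\Phi^\lambda\circ f$, with the graph of $\frac12B(x',x')$ in place of $S$, and differentiate at $\lambda=0$. We obtain
$$G(f,B)=\int_{\partial\Sigma}B(\tv,\tv)\,ds-\delta_{X_B}E(f).$$
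The field $X_B$ changes the euclidean metric at the rate $\dot g=-2x_3B$, where $B$ is extended by zero in the direction $e_3$. Under this change the variation of $|h^0|^2d\mu$ is bounded by $C|h^0|(|D\dot g|+|\dot g||h|)d\mu$. This proves (\ref{Gest}).

Now let $f$ be a minimizer. We have $X_I=(\frac12|x|^2e_3-x_3x)+\frac12x_3^2e_3$. The first summand is a conformal Killing field. The second generates a variation inside $\M(P)$, where $\W-E$ is constant. Hence $\delta_{X_I}E(f)=0$ and $G(f,I)=L(f)$.

To obtain (\ref{Gformula}) we use (\ref{firstvar}) with $W=0$ and $Y=X_B\circ f$. On $\partial\Sigma$ we have $\nu^3=0$ and $\partial_\eta\nu=-\kappa_2e_3$. Therefore $\psi=0$, $\partial_\eta\psi=-B(f,\nu)-\frac12\kappa_2B(f,f)$ and $\langle Y,e_3\rangle=\frac12B(f,f)$. Inserting these values gives the formula.
\end{proof}

By (\ref{apriori}), which also holds for $S=P$, and translation invariance we have $\Gamma<\infty$. The quantity $\mathcal E$ in the next proof is the potential of O'Hara's knot energy \cite{OH}. Its interpretation as the excess length of an inverted curve is familiar from the theory of the M\"obius energy, see \cite{FHW}.

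\begin{lemma}[A long boundary]\label{strict}\ \\
For every minimizer $f$ there exists $N\in\Mob$ with $L(N\circ f)^2>2\pi A(N\circ f)$. Consequently $\Gamma>\pi\max_SH^S$.
\end{lemma}
\begin{proof}
Fix a boundary point. After a rigid motion it is the origin, and nearby the surface is a graph
$$x_2=u(x_1,x_3)=\tfrac12(\kappa_1x_1^2+\kappa_2x_3^2)+O(\rho^3),\qquad\rho^2:=x_1^2+x_3^2,\quad x_3\geq0 .$$
For small $a\neq0$ of either sign let $L_a$ and $A_a$ be the boundary length and the area after inversion in the unit sphere about $ae_2$. On the graph, $|x-ae_2|^2=\rho^2+a^2-2au+u^2$, and hence
\begin{align*}
\frac{ds}{|x-ae_2|^2}&=\Big(\frac1{x_1^2+a^2}+\frac{a\kappa_1x_1^2}{(x_1^2+a^2)^2}+O(1)\Big)dx_1,\\
\frac{d\mu}{|x-ae_2|^4}&=\Big(\frac1{(\rho^2+a^2)^2}+\frac{2a(\kappa_1x_1^2+\kappa_2x_3^2)}{(\rho^2+a^2)^3}+O\Big(\frac1{\rho^2+a^2}\Big)\Big)dx_1dx_3 .
\end{align*}
We integrate, using dominated convergence for the remainder in the first line. As $a\to0$,
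$$L_a=\frac\pi{|a|}\Big(1+\frac{\kappa_1}2a\Big)+\mathcal E+o(1),\qquad A_a=\frac\pi{2a^2}\Big(1+\frac{\kappa_1+\kappa_2}2a\Big)+O\big(\big|\log|a|\big|\big),$$
where
$$\mathcal E:=\lim_{R\to\infty}\Big(\int_{\partial\Sigma\cap\{|f|>1/R\}}\frac{ds}{|f|^2}-2R\Big).$$
Therefore
\begin{equation}\label{ratio}
\frac{L_a^2}{2\pi A_a}=1+\frac{2\mathcal E}\pi|a|+\frac{\kappa_1-\kappa_2}2a+o(a).
\end{equation}

Invert the boundary in the unit circle about the origin. The component through the origin becomes a curve $c$ that is asymptotic at both ends to the line $x_2=\kappa_1/2$. We orient it so that it runs from $x_1=-\infty$ to $x_1=+\infty$. The integral in the definition of $\mathcal E$ is the length of the inverted boundary inside the disc of radius $R$. Hence $\mathcal E$ is the sum of $\int_c(1-\langle\tv,e_1\rangle)ds$ and the lengths of the other inverted components. So $\mathcal E\geq0$, with equality only if $f(\partial\Sigma)$ is a single circle.

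As the sign of $a$ is at our disposal, (\ref{ratio}) proves the first claim unless $f(\partial\Sigma)$ is a circle and $\kappa_1=\kappa_2$ at all of its points. In that case write $\hat f$ near the circle as a normal graph over the sphere that has this circle as its equator. The graph function vanishes on the equator. Its first and third normal derivatives vanish there by symmetry, and its second vanishes because $\kappa_1=\kappa_2$. It solves an analytic elliptic equation of fourth order of which zero is a solution. Hence it is analytic and vanishes to infinite order. By analyticity $\hat f$ is a round sphere, which is impossible in positive genus.

After scaling we have found $f\in\Z$ with $L(f)>2\pi$. Let $p$ be a maximum point of $H^S$. By Lemma \ref{Gprops}, the average of $G(\cdot,h^S_p)$ over the rotations of $f$ about $e_3$ is $G(f,\frac12H^S(p)I)=\frac12H^S(p)L(f)$. This exceeds $\pi H^S(p)$ because $H^S(p)>0$.
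\end{proof}

\begin{lemma}[Dichotomy]\label{dichotomy}\ \\
Let $f_k\in\M(P)$ satisfy $|f_k|\leq C$, $A(f_k)\to2\pi$ and $\W(f_k)\to\beta$. Along a subsequence one of the following holds:
\begin{enumerate}[(a)]
\item $f_k$ converges strongly to some $f\in\Z$.
\item $\int_\Sigma|h^0_{f_k}|d\mu_{f_k}\to0$, and $G(f_k,B)\to\pi\tr B$ for every $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{compact} we may write $\hat f_k=N_k\circ F_k$, where $N_k\in\Mob$ and $F_k\to F$ strongly. We may assume that the poles $z_k:=N_k^{-1}(\infty)$ converge to $z\in P\cup\{\infty\}$. If $z\notin F(\hat\Sigma)$, then $N_k$ is a convergent sequence of M\"obius transformations followed by similarities. The similarities subconverge because of the assumptions on $|f_k|$ and $A(f_k)$. This gives (a).

Otherwise $z=F(w)$ with $w\in\partial\Sigma$. Isometries of the half-space do not affect (b), so we may assume
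$$N_k(x)=r_k^2\,\frac{x-z_k}{|x-z_k|^2}.$$
We first make an observation. If $w_k\in\hat\Sigma$ converges and $a_k\to0^+$, then in local coordinates the maps $y\mapsto a_k^{-1}(F_k(w_k+a_ky)-F_k(w_k))$ subconverge in $W^{2,2}_{loc}(\R^2)$ to an injective linear map. This holds because $|D^2F_k|^2$ is uniformly integrable and the metrics are uniformly equivalent. As $F$ is injective, an argument by contradiction now gives
\begin{equation}\label{bilip}
|F_k(w')-F_k(w'')|\geq c\operatorname{dist}(w',w'')\qquad\text{for all }w',w''\in\hat\Sigma\text{ and large }k .
\end{equation}

Let $a_k>0$ be the minimum of $|F_k-z_k|$ on $\partial\Sigma$, attained at $w_k$. Then $a_k\to0$ and $w_k\to w$. We apply the observation in coordinates in which $\iota$ is a linear reflection. It shows that $a_k^{-1}(F_k-z_k)|_\Sigma$, rescaled about $w_k$, converges to a vertical half-plane whose edge has distance $1$ from the origin. By the trace theorem the first derivatives converge in $L^2_{loc}$ on the edge. Inversion in the unit sphere maps this half-plane to a half-sphere of radius $\frac12$. By (\ref{bilip}), the set $\{\operatorname{dist}(\cdot,w_k)\geq Ra_k\}$ contributes at most $CR^{-2}$ to the area and at most $CR^{-1}$ to the boundary length of $a_kr_k^{-2}f_k$. Since $A(f_k)\to2\pi$, we conclude that
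$$\frac{r_k^2}{a_k}\to2\qquad\text{and}\qquad\int_{\partial\Sigma}B(\tv,\tv)\,ds_{f_k}\to\pi\tr B .$$

Given $\delta>0$, choose a neighbourhood $U$ of $w$ on which $\int_U|h^0|^2d\mu\leq\delta$ for all $F_k$, and hence for all $f_k$. Since $r_k\to0$, the area of $f_k$ and the height $f_k^3$ tend to zero outside $U$. Moreover $\int|h_{f_k}|^2d\mu$ is bounded by (\ref{GB}). Thus $\int_\Sigma|h^0|(1+|f_k^3||h|)d\mu\leq C\sqrt\delta+o(1)$, and (b) follows from (\ref{Gest}).
\end{proof}

\section{Curvature estimates}
For $\epsilon>0$ we call $\phi\in\M_\lambda(S)$ \emph{$\epsilon$-subcritical} if
$$\W(\phi)\leq\beta-\lambda\big(\pi H^S(C[\phi])+\epsilon\big).$$
For small $\lambda$ the flattened surface then has energy less than $4\pi$, by (\ref{expansion}) and (\ref{below}). Hence $\phi$ is an embedding that maps the interior of $\Sigma$ into $\Omega$. Since $\W(f)\geq\beta$, the expansion (\ref{expansion}) also gives
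\begin{equation}\label{gain}
\lambda^{-1}\big(\beta-\W(\phi)\big)\leq G(f,h^S_{C[\phi]})+C\lambda\leq C
\end{equation}
for every $\phi\in\M_\lambda(S)$ with $\W(\phi)\leq4\pi$.

\begin{lemma}[No concentration]\label{noconc}\ \\
If $\phi_k\in\M_{\lambda_k}(S)$ are $\epsilon$-subcritical and $\lambda_k\to0$, then the flattened surfaces subconverge strongly to an element of $\Z$. Consequently there exist $\lambda_0,\rho>0$ such that every $\epsilon$-subcritical $\phi$ with $\lambda\leq\lambda_0$ satisfies
$$\int_{\phi^{-1}(B_{\rho\lambda}(x))}|h|^2d\mu\leq\epsilon_0\qquad\text{for all }x\in\R^3 .$$
\end{lemma}
\begin{proof}
By (\ref{expansion}) Lemma \ref{dichotomy} applies, and (\ref{gain}) excludes alternative (b). If the second claim failed, it would fail along a sequence with $\lambda_k\to0$ and $\rho_k\to0$. This contradicts strong convergence.
\end{proof}

For a solution of (\ref{flow}) we put
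$$Q(t):=|\alpha(t)|^{1/2}+\max_\Sigma\big(|h|+|\nabla h|^{1/2}+|\nabla^2h|^{1/3}\big).$$
This quantity scales like an inverse length. In the next lemma it is important that the constants do not depend on the area.

\begin{lemma}[Gain of regularity]\label{local}\ \\
Consider a smooth solution of (\ref{flow}) on $[-2,0]$, of any area, whose support is $RS$ for some $R\geq1$. Assume $Q\leq\Lambda$ and $1\leq\W\leq4\pi$. Then
\begin{equation}\label{Vest}
\|V(0)\|^2\leq C\int_{-2}^0\|V\|^2dt,
\end{equation}
and $\phi(0)$ is locally, up to the boundary, a graph of size $C^{-1}$ with $C^{4,\gamma}$ norm at most $C$. Here $C$ depends only on $\Lambda$ and $S$.
\end{lemma}
\begin{proof}
We reparameterize so that $\partial_t\phi=V\nu$, and write $h^S$ for the second fundamental form of the support. The surfaces have bounded geometry up to the boundary, and $|V|\leq C$. We have $\partial_tH=\Delta V+|h|^2V$ and
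\begin{equation}\label{Vevol}
\partial_tV=-\tfrac12\Delta^2V+\dot\alpha H+O\big(|V|+|\nabla V|+|\nabla^2V|\big).
\end{equation}
Let $\mathcal Ru:=\partial_\eta u+h^S(\nu,\nu)u$. On $\partial\Sigma$ we have $\mathcal RV=0$ and $\mathcal RH=0$. Differentiating the latter in time gives $\mathcal R\Delta V=O(|V|+|\nabla V|)$. For $u\in\{V,H\}$, the elliptic estimate for the Robin problem and Green's formula yield
\begin{align*}
\|u\|_{W^{2,2}}&\leq C(\|\Delta u\|+\|u\|),\\
\int_\Sigma u\,\Delta^2Vd\mu&=\int_\Sigma\Delta u\,\Delta Vd\mu+O\Big(\int_{\partial\Sigma}|u|\,(|V|+|\nabla V|)\,ds\Big).
\end{align*}
Multiply (\ref{Vevol}) by $V$ and integrate. The term with $\dot\alpha$ drops out because $\int VHd\mu=0$. By the trace and interpolation inequalities,
$$\frac d{dt}\|V\|^2+c\|V\|_{W^{2,2}}^2\leq C\|V\|^2 .$$
Hence
$$\sup_{[-1,0]}\|V\|^2+\int_{-1}^0\|V\|^2_{W^{2,2}}dt\leq C\int_{-2}^0\|V\|^2dt\leq C,$$
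which contains (\ref{Vest}). From $\Delta H=2\alpha H-2V-|h^0|^2H$ we get $\|H\|_{W^{2,2}}\leq C$ on $[-1,0]$. Now differentiate $\int VHd\mu=0$ and insert (\ref{Vevol}). Using $\|H\|^2\geq4$ and Green's formula with $u=H$, we find $|\dot\alpha|\leq C\|V\|_{W^{2,2}}$. Thus $\alpha$ is bounded in $C^{1/2}([-1,0])$.

As $h$ and $V$ are bounded, the flow is the graph of a function $u$ on a backward parabolic cylinder of uniform size about any point of $\phi(0)$. At the boundary we use the coordinates of Subsection \ref{sec:flat} and a graph $x_2=u(x_1,x_3,t)$ over $x_3\geq0$. The function $u$, its spatial derivatives up to order four and $\partial_tu$ are bounded. By interpolation $u$ is bounded in the parabolic H\"older space of order $3+\gamma$. The equation and the boundary conditions take the form
\begin{align*}
&\partial_tu+a^{ijkl}(x,u,Du)D_{ijkl}u=b_1(x,u,Du,D^2u,D^3u)+\alpha\,b_2(x,u,Du,D^2u),\\
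&\partial_3u=0,\qquad\partial_3^3u=b_3(x,u,Du,D^2u)\qquad\text{on }x_3=0 .
\end{align*}
Here we used that $\partial_1^2\partial_3u=0$ on the boundary and that the induced metric is diagonal there. The coefficients and the right hand side are bounded in the parabolic H\"older space of order $\gamma$, and $b_3$ is bounded in that of order $1+\gamma$. The local Schauder estimates \cite{EZ} complete the proof.
\end{proof}

\begin{theorem}[Curvature bound]\label{curvature}\ \\
For $\epsilon>0$ there exist $\lambda_0,C>0$ with the following property. Let $\lambda\leq\lambda_0$ and let $\phi(t)$, $0\leq t<T$, be a solution of (\ref{flow}) that is $\epsilon$-subcritical at all times. Then the normalized flow satisfies $Q(s)\leq C(1+s^{-1/4})$. If $T<\infty$, the solution extends beyond $T$.
\end{theorem}
\begin{proof}
Suppose that the estimate fails. Then there are normalized flows with $\lambda_k\to0$ and times $s_k$ such that $\min(s,1)^{1/4}Q(s)$ attains its maximum over $[0,s_k]$ at $s_k$, and this maximum tends to infinity. Put $Q_k:=Q(s_k)\to\infty$. We dilate space by $Q_k$ and time by $Q_k^4$, and shift $s_k$ to $0$. For large $k$ the resulting flows satisfy $Q\leq2$ on $[-2,0]$ and $Q(0)=1$.

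By (\ref{gain}) the total loss of energy along the $k$-th flow is at most $C\lambda_k$. So (\ref{Vest}) shows that $\|V(0)\|\to0$ for the rescaled flows. Under the dilation both $\alpha$ and $\|V\|$ are multiplied by $Q_k^{-2}$. Hence (\ref{alpha}) gives $\alpha(0)\to0$.

We center the surfaces at time $0$ at points where the maximum in the definition of $Q$ is attained. By Lemma \ref{local} they subconverge in $C^4_{loc}$ to a complete connected $C^{4,\gamma}$ surface with $W=0$ and $h\not\equiv0$. By Lemma \ref{noconc} it satisfies $\int|h|^2d\mu\leq\epsilon_0$. If it has a boundary, then it meets a plane orthogonally along this boundary, with $\partial_\eta H=0$. In graph form this means $\partial_3u=\partial_3^3u=0$. So the reflected surface is of class $C^{4,\gamma}$, solves $W=0$ and is smooth.

In either case we obtain a complete Willmore surface without boundary and with $\int|h|^2d\mu\leq2\epsilon_0$. It has bounded curvature and, by the area bound in (R1) applied to the doubles, finite area in every ball. Hence it is properly immersed. By (R5) it is a plane, which is a contradiction.

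If $T<\infty$, the estimate and Lemma \ref{local}, applied after a fixed dilation, give uniform $C^{4,\gamma}$ bounds as $t\to T$. So the solution can be continued.
\end{proof}

\section{Proof of Theorem 1}
\begin{lemma}[Initial values]\label{initial}\ \\
Admissible initial values are $C^2$-dense in $\M_\lambda(S)$ for small $\lambda$ at every $\phi$ with $\W(\phi)\leq4\pi$. For $f\in\Z$ and $p\in S$ there are admissible $\phi\in\M_\lambda(S)$, asymptotic to $\Phi(\lambda f)$ as $\lambda\to0$, with
$$\W(\phi)=\beta-\lambda G(f,h^S_p)+O(\lambda^2).$$
\end{lemma}
\begin{proof}
Let $d$ be the distance to $\partial\Sigma$, and let $\chi\in C_c^\infty([0,1))$ equal $r^3$ near $r=0$. For a smooth function $a$ on $\Sigma$ consider $\phi+\delta^3\chi(d/\delta)\,a\,\nu$. This perturbation is $O(\delta)$ in $C^2$, does not change the $2$-jet on $\partial\Sigma$, and changes $\partial_\eta H$ by $6a$. So we can achieve the third order condition. By (\ref{gain}) we have $H\not\equiv0$, and the area can be restored by a small interior variation.

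For the second claim choose $\lambda'=\lambda+O(\lambda^2)$ such that $\Phi(\lambda'f)$ has area $2\pi\lambda^2$. Then apply (\ref{expansion}) and the first claim.
\end{proof}

We now prove Theorem \ref{theorem1}.
\begin{proof}
The inequality $\Gamma>\pi\max_SH^S$ is Lemma \ref{strict}. Since $K<\Gamma$, Lemma \ref{initial} provides initial values. The energy decreases along the flow, so $\phi(t)$ is $\epsilon$-subcritical with $\epsilon:=K-\pi\max_SH^S$ for as long as it exists. Part 1 now follows from Theorem \ref{curvature}.

By Lemma \ref{local} the normalized flow has uniform $C^{4,\gamma}$ bounds for $s\geq3$. Since $\int_0^\infty\|V\|^2ds<\infty$, Estimate (\ref{Vest}) gives $\|V(s)\|\to0$. The surfaces have fixed area and lie in a bounded set. Hence they subconverge in $C^4$, after reparameterization, to a solution of $V=0$ that satisfies both boundary conditions. This solution is smooth by elliptic regularity, which proves part 2.

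For part 3 we use a \L ojasiewicz--Simon inequality, as in \cite{CFS,DRSS}. The abstract result \cite[Theorem 2]{FM} is the following. Let $\mathcal X\subset\mathcal Y\subset\mathcal X^*$ be continuously embedded Banach spaces such that the induced bilinear form on $\mathcal X$ is definite. Let $\mathcal L$ be a $C^2$ function near a critical point $x_*\in\mathcal X$. Assume that $\mathcal L'$ is an analytic map into $\mathcal Y$ whose derivative at $x_*$ is Fredholm of index zero. Then $|\mathcal L(x)-\mathcal L(x_*)|^{1-\theta}\leq C\|\mathcal L'(x)\|_{\mathcal Y}$ near $x_*$, for some $\theta\in(0,\frac12]$.

Let $\phi_*$ be a subsequential limit of the normalized flow, with multiplier $\alpha_*$. We describe the nearby surfaces by (\ref{graph}), in one fixed chart $\Phi^\lambda$, and put
\begin{align*}
\mathcal X&:=\{u\in W^{4,2}(\Sigma)\ |\ \partial_\eta u=0\}\times\R,\qquad\mathcal Y:=L^2(\Sigma)\times W^{1/2,2}(\partial\Sigma)\times\R,\\
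\mathcal L(u,a)&:=\W+a(A-2\pi).
\end{align*}
The embeddings are $(u,a)\mapsto(u,0,a)$ and integration. By (\ref{firstvar}) the components of $\mathcal L'$ are $W-aH$, $\partial_\eta H+h^S(\nu,\nu)H$ and $A-2\pi$, the first two multiplied by nonvanishing functions of $(x,u,Du)$. This map is analytic because $\Phi^\lambda$ is. Up to such factors and a compact operator, its derivative at $(\phi_*,\alpha_*)$ is $(u,a)\mapsto(\Delta^2u,\partial_\eta\Delta u,a)$, which has index zero. Along the flow, with $a=\alpha(s)$, the last two components of $\mathcal L'$ vanish. Hence $(\W-\W(\phi_*))^{1-\theta}\leq C\|V\|$ whenever the flow lies in a small $C^4$-neighbourhood of $\phi_*$. Unless the flow has become stationary, there we have
$$-\frac d{ds}\big(\W-\W(\phi_*)\big)^\theta\geq c\|V\|\geq c\|\partial_su\|.$$
Start at a time at which the flow is very close to $\phi_*$. Then $u$ moves very little in $L^2$ while it stays in the neighbourhood. By interpolation with the $C^{4,\gamma}$ bound it also moves very little in $C^4$. So it never leaves the neighbourhood, and it converges.
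\end{proof}

\section{Proof of Theorem 2}
Fix $K$ and $\lambda\leq\lambda_0$ as in Theorem \ref{theorem1}, and let $m(\lambda)<\beta-K\lambda$ be the infimum of $\W$ on $\M_\lambda(S)$. By Lemma \ref{initial} there is a minimizing sequence of admissible initial values. By part 2 of Theorem \ref{theorem1} we may replace it by a minimizing sequence of critical points. These are stationary flows, so Theorem \ref{curvature} and Lemma \ref{local} bound them uniformly in $C^{4,\gamma}$. A subsequence converges in $C^4$, after reparameterization, to a critical point of energy $m(\lambda)$, which is smooth by elliptic regularity. Every minimizer is $\epsilon$-subcritical with $\epsilon=K-\pi\max_SH^S$. It is therefore an embedding that maps the interior of $\Sigma$ into $\Omega$.

Now let $\phi_k$ be minimizers with $\lambda_k\to0$. By Lemma \ref{noconc}, along a subsequence $C[\phi_k]\to p$ and the flattened surfaces converge strongly to some $f\in\Z$. Lemma \ref{initial} and (\ref{gain}) give
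$$\Gamma\leq\liminf_{k\to\infty}\frac{\beta-m(\lambda_k)}{\lambda_k}\leq\limsup_{k\to\infty}\frac{\beta-m(\lambda_k)}{\lambda_k}\leq G(f,h^S_p)\leq\Gamma .$$
This proves the remaining assertions of Theorem \ref{theorem2}.\qed

\section{Proof of Theorem 3}
Let $\Sigma$ be the annulus, and let $\avg$ denote the mean over $\theta\in[0,2\pi]$. The following lemma is proved in Appendix \ref{app:tori}.

\begin{lemma}\label{tori}
We have $\beta=\pi^2$. Up to isometries of the half-space, $\Z$ consists of surfaces $f_\psi$ with $\psi\in[0,\frac\pi2]\setminus\{\frac\pi4\}$, which lie on one orbit of $\Mob$. The surface $f_0$ is a ring, $f_{\pi/2}$ is an arch spanning the direction $e_1$, and $f_\psi$ is nested exactly if $\psi<\frac\pi4$. With $M(\psi):=\avg|\cos\psi+e^{i\theta}\sin\psi|$ we have
$$G(f_\psi,B)=\frac{c_0}{\sqrt{M(\psi)}}\cdot\begin{cases}2\sqrt2\,\cos\psi\,\tr B&\text{if }\psi<\frac\pi4,\\[1mm]2\tr B+(1-\cot^2\psi)(B_{11}-B_{22})&\text{if }\psi>\frac\pi4 .\end{cases}$$
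\end{lemma}

Note that $M=\avg\sqrt{1+\sin2\psi\cos\theta}$ is an even, strictly concave function of $\sin2\psi$. Hence
\begin{equation}\label{Mprops}
M(0)=M(\tfrac\pi2)=1,\qquad M\geq M(\tfrac\pi4)=\tfrac{2\sqrt2}\pi,\qquad M'>0\text{ on }(\tfrac\pi4,\tfrac\pi2).
\end{equation}
By subharmonicity $r\mapsto\avg|1+re^{i\theta}|$ is nondecreasing. Therefore
\begin{equation}\label{monotone}
\frac d{d\psi}\,\frac{\cos^2\psi}{M(\psi)}=\frac d{d\psi}\,\frac{\cos\psi}{\avg|1+e^{i\theta}\tan\psi|}<0\qquad\text{on }(0,\tfrac\pi4).
\end{equation}

\subsection{Proof of Theorem 3i)}
Fix $p\in S$ and put $D:=k_1-k_2$. Since $\Gamma>0$, only surfaces with $G>0$ matter. Among the nested ones, (\ref{monotone}) shows that the ring is the only maximizer. Its value is $2\sqrt2c_0H^S$.

For $\psi>\frac\pi4$ put $r:=\cot\psi\in[0,1)$. The best orientation aligns $e_1$ with the principal direction of $k_1$ and gives the value $c_0(2H^S+D-Dr^2)M^{-1/2}$. Suppose first that $3D<2H^S$. By (\ref{Mprops}) the value is then at most
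$$c_0\,\frac83\Big(\frac\pi{2\sqrt2}\Big)^{1/2}H^S<2\sqrt2c_0H^S,$$
since $4\pi<9\sqrt2$. So the ring is better. Now suppose that $3D\geq2H^S$. A positive value then requires $D>0$. From $M\geq\sin\psi=(1+r^2)^{-1/2}$ we get $M^{-1/2}\leq1+\frac14r^2$, and
$$(2H^S+D-Dr^2)\big(1+\tfrac14r^2\big)\leq2H^S+D-\tfrac14Dr^4 .$$
So the arch is the only maximizer among the surfaces that are not nested. Its value is $c_0(2H^S+D)=c_0(3k_1+k_2)$.\qed

\subsection{Proof of Theorem 3ii)}
The argument combines the balance laws with a lower bound for the dissipation, in the spirit of \cite{SS}. We consider the normalized flows as functions of $\tau=\lambda^3s=t/\lambda$ and often drop the index $k$. Put
$$\xi(\tau):=C[\phi(\lambda\tau)],\qquad v:=\lambda^{-2}V,\qquad\mathcal G(\tau):=\lambda^{-1}(\pi^2-\W),\qquad q:=2\sqrt2c_0>\pi .$$
By (\ref{test}) we have $\mathcal G'=\|v\|^2$. Together with (\ref{gain}) this gives
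\begin{equation}\label{dissip}
KH^S(p_0)\leq\mathcal G\leq C\qquad\text{and}\qquad\int\|v\|^2d\tau\leq C .
\end{equation}
The center of mass $\bar x$ of the normalized surface satisfies $\partial_s\bar x=\frac1{2\pi}\int V(\nu-H(x-\bar x))d\mu$. Hence $|\xi'|\leq C\|v\|$.

Put $\epsilon:=\frac12(K-\pi)H^S(p_0)$. Initially $\mathcal G-\pi H^S(\xi)\geq2\epsilon-o(1)$. Let $T_k$ be the supremum of all $\tau$ up to which the flow exists and is $\epsilon$-subcritical. Up to this time the surfaces are embedded, and so they remain nested. If $T_k<\infty$, then by Theorem \ref{curvature} the flow continues past $T_k$ and
\begin{equation}\label{exit}
\mathcal G(T_k)-\pi H^S(\xi(T_k))=\epsilon .
\end{equation}

\paragraph{The shape}\ \\
We call $\tau\leq T_k$ \emph{good} if $\|v(\tau)\|\leq\lambda^{-1/2}$. By (\ref{dissip}) the other times have measure at most $C\lambda$. Take any sequence of good times $\tau_k$. By Lemma \ref{noconc}, along a subsequence $\xi_k(\tau_k)\to p$ and the flattened surfaces converge strongly to a nested $f\in\Z$. By (\ref{gain}) and (\ref{dissip}) we have $G(f,h^S_p)>0$, and so $H^S(p)>0$ by Lemma \ref{tori}.

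Since $\|V\|\leq\lambda^{3/2}$, Estimate (\ref{alpha}) allows us to assume $\alpha/\lambda\to a$. Then (\ref{shape}) gives $\delta_YG=a\,\delta_YA$ at $f$, for every generator $Y$ of $\Mob$. The dilation shows $G=2aA$. Hence $f$ is a critical point of $G(\cdot,h^S_p)/\sqrt A$ on its orbit. By Lemma \ref{tori} and (\ref{monotone}) it is a ring. Its axis is $\R e_3$ by the definition of the barycenter. We conclude that the flattened surfaces converge strongly to this ring, uniformly over the good times.

\paragraph{The motion}\ \\
Let $\Pi$ be the orthogonal projection onto $T_\xi S$. For the ring we have $G(f_0,B)=q\tr B$. So (\ref{force}) gives
\begin{equation}\label{force2}
\Pi\int_\Sigma v\,\nu\,d\mu=q\,\nabla H^S(\xi)+O\big(\omega+\lambda\|v\|\big).
\end{equation}
Here and below $\omega=\omega_k(\tau)\geq0$ denotes a bounded function that tends to zero uniformly over the good times.

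For $N\in\Sp^2$ let $d_N$ be the signed distance to the torus of revolution with center $0$, axis $\R N$, ratio of radii $\sqrt2$ and area $4\pi$. Let $\zeta(x,N)$ be smooth, compactly supported and equal to $d_N\nabla d_N$ near this torus. On the torus we have $\zeta=0$ and $D_x\zeta=\nu\otimes\nu$. On the normalized surface consider the bounded quantity
$$J:=\int_\Sigma\zeta\big(x-\lambda^{-1}\xi,\,N^S(\xi)\big)\,d\mu .$$
Its derivative with respect to $\tau$ satisfies
$$\lambda J'=\int_\Sigma v\,(D_x\zeta\,\nu-H\zeta)\,d\mu-\Big(\int_\Sigma D_x\zeta\,d\mu\Big)\xi'+O(\lambda\|v\|).$$
By the previous paragraph $\|D_x\zeta\,\nu-H\zeta-\nu\|\leq\omega$. For a ring of area $2\pi$ and horizontal $e$ one computes $\int\langle\nu,e\rangle\nu\,d\mu=\frac\pi2e$. Using (\ref{force2}) and $|\Pi'|\leq C\|v\|$ we obtain
$$\lambda(\Pi J)'=q\,\nabla H^S(\xi)-\frac\pi2\,\xi'+O\big(\omega(1+\|v\|)\big).$$
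We integrate this identity. For fixed $R$, uniformly for $0\leq\tau_1\leq\tau_2\leq\min(T_k,\tau_1+R)$, it follows from (\ref{dissip}) that
\begin{equation}\label{integral}
\xi(\tau_2)-\xi(\tau_1)=\frac{2q}\pi\int_{\tau_1}^{\tau_2}\nabla H^S(\xi)\,d\tau+o(1).
\end{equation}
The factor $2q/\pi$ is the constant in (\ref{ode}). By Gronwall's lemma, on $[\tau_1,\tau_2]$ the curve $\xi$ stays within $o(1)$ of the solution of the differential equation in (\ref{ode}) that starts at $\xi(\tau_1)$.

The Cauchy--Schwarz inequality gives $|\Pi\int v\nu\,d\mu|^2\leq(\frac\pi2+\omega)\|v\|^2$. We insert (\ref{force2}) and integrate over the good times. For the same $\tau_1,\tau_2$ this yields
\begin{equation}\label{energygain}
\mathcal G(\tau_2)-\mathcal G(\tau_1)\geq\frac{2q^2}\pi\int_{\tau_1}^{\tau_2}|\nabla H^S(\xi)|^2d\tau-o(1)=q\big(H^S(\xi(\tau_2))-H^S(\xi(\tau_1))\big)-o(1).
\end{equation}

\paragraph{Long-time existence}\ \\
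In view of (\ref{integral}) it remains to show that $T_k=\infty$ for large $k$. Otherwise we may assume that $T_k<\infty$ and $H^S(\xi_k(T_k))\to\ell$. We claim that
\begin{equation}\label{claim}
\liminf_{k\to\infty}\big(\mathcal G_k(T_k)-\mathcal G_k(0)\big)\geq q\max\{\ell-H^S(p_0),0\}.
\end{equation}
As $\mathcal G$ is nondecreasing, we need only consider $\ell>H^S(p_0)$. By Sard's theorem the critical values of $H^S$ form a compact null set. So $(H^S(p_0),\ell)$ contains finitely many disjoint compact intervals $[a_j,b_j]$ of regular values whose total length is as close to $\ell-H^S(p_0)$ as we like.

Let $\tau_1<\tau_2<T_k$ be the first times at which $H^S\circ\xi_k$ takes the values $a_j$ and $b_j$. There is $R$ such that every solution of the differential equation that starts on the level $a_j$ exceeds $b_j$ by a fixed amount at time $R$. By (\ref{integral}) we therefore have $\tau_2-\tau_1\leq R$ for large $k$. Then (\ref{energygain}) shows that $\mathcal G$ increases by at least $q(b_j-a_j)-o(1)$ on $[\tau_1,\tau_2]$. These time intervals are disjoint for different $j$, and summing over $j$ proves (\ref{claim}).

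Since $q>\pi$, it follows from (\ref{claim}) that $\mathcal G(T_k)-\pi H^S(\xi(T_k))\geq2\epsilon-o(1)$. This contradicts (\ref{exit}).\qed

\subsection{Sharpness of the threshold}\label{sec:sharp}
Let $\Omega$ be the unit ball, so that $h^S=I$ and $\pi\max_SH^S=2\pi$. We show that for annuli parts 1 and 2 of Theorem \ref{theorem1} cannot both hold for any $K<2\pi$.

By Lemma \ref{tori} and (\ref{Mprops}), the function $G(f_\psi,I)=4c_0M^{-1/2}$ decreases from $2\pi$ to $4c_0$ on $(\frac\pi4,\frac\pi2)$ and has no critical point there. Choose $K'$ with $\max(K,4c_0)<K'<2\pi$. Lemma \ref{initial} provides admissible initial values that are not nested and have energy below $\pi^2-K'\lambda$. If parts 1 and 2 held, we would obtain, for all small $\lambda$, critical points with the same two properties and with $|h|\leq C/\lambda$. Alternative (b) of Lemma \ref{dichotomy} is then impossible, since it would force $E\to0$ while $E\to\pi^2$. So the flattened surfaces subconverge to some $f\in\Z$ that is not nested, and $G(f,I)\geq K'>4c_0$ by (\ref{gain}). As above, (\ref{shape}) shows that $f$ is critical for $G/\sqrt A$ on its orbit. This is a contradiction.

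\appendix
\section{Comparison surfaces}\label{app:comp}
We prove (\ref{below}) by joining two concentric spheres with catenoidal necks. Comparison surfaces of this kind go back to K\"uhnel and Pinkall \cite{KP}, see also \cite{KM}. We need a version in which the positions of the necks are prescribed.

Choose $b$ points on $\Sp^2\cap P$, $g$ points in the open upper hemisphere, and the mirror images of the latter. For small $c>0$ consider the two spheres about the origin with radii $(\frac{1+c}{1-c})^{\pm1}$. We insert one rotationally symmetric neck at each chosen point. The resulting closed surface is symmetric under $\sigma$. Its upper half consists of two discs joined by $b$ strips and $g$ tubes. It is orientable with $b$ boundary curves, and so it is diffeomorphic to $\Sigma$. The two spheres have total energy $8\pi$. Hence it suffices to show that a neck can be inserted in a fixed small neighbourhood of a chosen point $n\in\Sp^2$ in a way that lowers the energy.

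Apply a M\"obius transformation that takes $\Sp^2$ to a horizontal plane and maps $tn$ to $\frac{t-1}{t+1}e_3$ for $t\in\R$. Near the origin the two spheres become the graphs of $\pm u_c(r)$, where $r=|x'|$ and $u_c=c(1+r^2)+O(c^3)$ smoothly. The upper graph has mean curvature $H_c=4c+O(c^3)$. Define the small number $a$ by $c=a\log(2/a)$. Fix a small $r_0>0$. Choose a cut-off function $\chi_1$ that vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$, and a cut-off function $\chi_2$ that equals $1$ on $[0,r_0]$ and vanishes near $2r_0$. For $a\leq r\leq2r_0$ put
$$v(r):=c+\chi_1(r/a)\big(u_c(r)-c\big)+\chi_2(r)\big(a\operatorname{arcosh}(r/a)-c\big).$$
For $r\leq2a$ the graphs of $\pm v$ form a catenoid, and near $2r_0$ they agree with the spheres. We compare $\int H^2d\mu$ for $v$ and $u_c$, using $H=r^{-1}\big(rv'/\sqrt{1+v'^2}\big)'$.
\begin{enumerate}
\item For $r\leq3a$ both mean curvatures are $O(c)$ and both areas are $O(a^2)$. The difference is $O(c^2a^2)$.
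\item For $3a\leq r\leq r_0$ we have $H=H_c+O(ca^2r^{-2}+c^2a)$, and the area elements differ by $O(a^2r^{-2}+c^2)$. The difference is $O(c^2a^2\log\frac1a+c^4)$.
\item For $r_0\leq r\leq2r_0$ we have $H=H_c+a\Delta(\chi_2\log r)+O(c^3)$. The integral of $\Delta(\chi_2\log r)$ over this annulus is $-2\pi$. The difference is $-16\pi ca+O(a^2+c^4)$.
\end{enumerate}
Altogether the neck changes $\W$ by $-8\pi a^2\log(2/a)+O(a^2)$. This is negative for small $a$.

\section{Halves of Clifford tori}\label{app:tori}
We prove Lemma \ref{tori}. Let $T:=\{x\in\Sp^3\ |\ x_1^2+x_2^2=\frac12\}$. A M\"obius transformation that preserves $T$ has conformal factor $1$ along $T$, because $|h^0|$ is constant. As $T$ lies in no hyperplane, it is an isometry. The isometry group of $T$ is generated by $O(2)\times O(2)$ and the interchange of the factors. All hyperplane reflections in this group are conjugate to $x_4\mapsto-x_4$. By (R2) we therefore have $\beta=\pi^2$, and up to similarities the minimizers are the stereographic images $\tilde f_\psi$ of $T\cap\{x_4\geq0\}$ from the points
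$$(\sin\psi,0,\cos\psi,0),\qquad\psi\in[0,\tfrac\pi2]\setminus\{\tfrac\pi4\}.$$
The two boundary circles bound the caps $\{\pm x_3>1/\sqrt2\}$ of the sphere $\{x_4=0\}$. Their images are nested exactly if the center of projection lies in a cap, that is if $\psi<\frac\pi4$. We let $f_\psi$ be $\tilde f_\psi$ scaled to area $2\pi$.

\paragraph{Length and area}\ \\
At the point $2^{-1/2}(e^{i\theta_1},e^{i\theta_2})\in T$ the induced metric of $\tilde f_\psi$ is
$$\big(\sqrt2-\sin\psi\cos\theta_1-\cos\psi\cos\theta_2\big)^{-2}(d\theta_1^2+d\theta_2^2).$$
Integrating along $\theta_2=0$ and $\theta_2=\pi$ gives
$$L(\tilde f_\psi)=\sum_\pm\frac{2\pi}{|1\pm\sqrt2\cos\psi|}=\frac{4\pi\max\{1,\sqrt2\cos\psi\}}{|\cos2\psi|}.$$
For the area we integrate over the full torus, put $\theta_2=\theta_1+\theta$ and integrate first in $\theta_1$. With $t:=\sin2\psi$ this gives
$$A(\tilde f_\psi)=2\sqrt2\pi^2\avg(1-t\cos\theta)^{-3/2}=\frac{2\sqrt2\pi^2M(\psi)}{\cos^22\psi}.$$
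The last step uses the substitution $(1-t\cos\theta)(1+t\cos\theta')=1-t^2$. Hence
\begin{equation}\label{scale}
f_\psi=\frac{c_0|\cos2\psi|}{\pi\sqrt{M(\psi)}}\,\tilde f_\psi .
\end{equation}

\paragraph{The traceless part}\ \\
Identify $P$ with $\mathbb C$ so that the centers of the two caps are mapped to $\cot\frac\psi2$ and $-\tan\frac\psi2$. The surface is symmetric under reflection in the real axis. With $B_0(z,z'):=\operatorname{Re}(zz')$, Lemma \ref{Gprops} therefore gives
\begin{equation}\label{split}
G(\tilde f_\psi,B)=\tfrac12L(\tilde f_\psi)\tr B+\tfrac12(B_{11}-B_{22})\,G(\tilde f_\psi,B_0).
\end{equation}
To compute the last factor we may move the origin along the real axis.

Consider a boundary circle $z=m+re^{i\theta}$ with $m\in\R$. Formula (\ref{Gformula}) does not depend on the sign of $\nu$, so we take $\nu=-e^{i\theta}$ and $\kappa_1=1/r$. With $\varkappa:=\kappa_2-\kappa_1$, the contribution of this circle to $G(\tilde f_\psi,B_0)$ is
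\begin{equation}\label{circle}
-2\pi\avg\Big(\frac\varkappa4\big(m^2-r^2e^{2i\theta}\big)+\frac r8\varkappa^2z^2\Big).
\end{equation}
Let $z_0$ and $z_1$ be the images of the centers of the caps, with $z_0$ inside the circle. They are inverse points with respect to the circle. Put $w:=|z_0-m|/r$, so that $|z_1-m|=r/w$. The form $\varkappa\,ds$ is conformally invariant. On $T$ it equals $-\sqrt2\,d\theta_1$ for the normal that points into the cap. Moreover $d\theta_1/2\pi$ is harmonic measure seen from $z_0$. Therefore
$$r\varkappa=\mp\sqrt2\,\mathcal K,\qquad\mathcal K:=\frac{r^2(1-w^2)}{|z-z_0|^2}=\frac{r^2(w^{-2}-1)}{|z-z_1|^2}.$$
The upper sign holds if the disc bounded by the circle is the image of a cap. As $\mathcal K$ is a Poisson kernel, $\avg\mathcal K=1$ and $\avg(\mathcal Ke^{2i\theta})=w^2$.

If the origin is at $z_0$, then $m^2=r^2w^2$ and $\mathcal K^2z^2$ is a multiple of $\bar z^{-2}$, which has mean zero. So (\ref{circle}) vanishes. In the nested case the point $z_0$ is the same for both circles, and hence $G(\tilde f_\psi,B_0)=0$.

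For $\psi>\frac\pi4$ we place the origin at the point $z_0$ of one circle, which is the point $z_1$ of the other. For the latter circle the upper sign holds, $m^2=r^2/w^2$ and $\avg\bar z^{-2}=m^{-2}$. So (\ref{circle}) equals
$$\frac\pi2\cdot\frac{r(1-w^2)}w\cdot\frac{(\sqrt2-1)+(\sqrt2+1)w^2}w .$$
The middle factor is $|z_0-z_1|=2/\sin\psi$. The number $w$ is the constant value of $|z-z_0|/|z-z_1|$ on the circle. The corresponding ratio of chordal distances is $\tan\frac\pi8=\sqrt2-1$, and so $w=(\sqrt2-1)(\tan\frac\psi2)^{\pm1}$. Hence the last factor is also $2/\sin\psi$, and
$$G(\tilde f_\psi,B_0)=\frac{2\pi}{\sin^2\psi}\qquad\text{for }\psi>\frac\pi4 .$$
Inserting these values into (\ref{split}) and using (\ref{scale}) proves Lemma \ref{tori}.

\end{document}
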